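\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\AVR}{\mathrm{AVR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[A direct proof of the existence of large isoperimetric regions]{A direct proof of the existence of large isoperimetric regions in manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
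Antonelli, Bru\`e, Fogagnolo and Pozzetta proved that a noncollapsed manifold with nonnegative Ricci curvature has isoperimetric regions of all large volumes if its limits at infinity have uniformly larger asymptotic volume ratio than the manifold itself. We give a short proof of their theorem, with an explicit volume threshold, and recover its consequence for nonnegative sectional curvature and Euclidean volume growth.

The idea is to put back the volume lost by a minimizing sequence by adding one geodesic ball. No analysis on nonsmooth spaces, regularity theory for minimizers, or concavity of the isoperimetric profile is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold, $n\ge2$, with distance $\dist$. We write $|E|$ for the volume and $P(E)$ for the perimeter of a measurable set $E\subset M$. The \emph{isoperimetric profile} of $M$ is the function
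\[
I(V):=\inf\{P(E): E\subset M,\ |E|=V\},
\]
and a set attaining the infimum is an \emph{isoperimetric region} of volume $V$.

When $M$ is noncompact, a minimizing sequence may lose volume at infinity, and minimizers need not exist. Ritor\'e \cite{Rit} proved that they always do on surfaces with nonnegative curvature. In higher dimension the usual approach is to follow the lost volume into pointed limits of the manifold. It was developed in \cite{RR,Nar,MN,AFP}, and under a mere lower Ricci bound it leads to isoperimetric problems on nonsmooth $\mathsf{RCD}$ spaces. This is how Antonelli, Bru\`e, Fogagnolo and Pozzetta \cite{ABFP} obtained their existence theorem for large volumes. The purpose of this paper is to prove that theorem by working on $M$.

\subsection{Main existence results}

Assume $\ric\ge0$, let $\omega_n$ be the volume of the unit ball of $\R^n$, and set
\[
\Theta(x,r):=\frac{|B_r(x)|}{\omega_nr^n},\qquad \AVR(M):=\lim_{r\to\infty}\Theta(x,r).
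\]
The \emph{asymptotic volume ratio} $\AVR$ does not depend on $x$, and it is defined by the same formula for pointed measured Gromov--Hausdorff (pmGH) limits of $M$. The manifold is \emph{noncollapsed} if $\inf_x|B_1(x)|>0$.

\begin{thm}[{\cite[Theorem 1.1]{ABFP}}]\label{thm:main}
Let $M=\R^k\times N$, $0\le k\le n$, be complete, noncompact and noncollapsed, with $\ric\ge0$, where $N$ does not split a line. Suppose that, for some $\varepsilon>0$, the inequality
\[
\AVR(X)\ge\AVR(M)+\varepsilon
\]
holds whenever $X$ is a pmGH limit of $(M,\dist,\vol,(0,y_i))$ with $y_i\to\infty$ in $N$. Then $M$ has isoperimetric regions of every sufficiently large volume.
\end{thm}

The hypothesis will be used only through volumes of balls in $M$. Fix a point $o=(0,y_0)$, put $\rho(t,y):=\dist_N(y,y_0)$ and, if $N$ is noncompact,
\[
\theta_\infty:=\inf_{R>0}\ \liminf_{\rho(x)\to\infty}\Theta(x,R).
\]
The hypothesis of Theorem~\ref{thm:main} immediately gives $\theta_\infty>\AVR(M)$, so that the following statement applies.

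\begin{thm}\label{thm:quant}
Let $M=\R^k\times N$ be complete with $\ric\ge0$, and let $N$ be noncompact. Suppose that $\Theta(o,r_0)\le\beta<\theta_\infty$ for some $r_0,\beta>0$. Then there is an isoperimetric region of volume $V$ for every
\[
V\ge\omega_n\,(nr_0/\beta)^n.
\]
\end{thm}

A short argument with rays then gives Theorem 1.2 and Corollary 1.3 of \cite{ABFP}.

\begin{cor}\label{cor:cones}
Let $M=\R^k\times N$ be complete with $\ric\ge0$ and $\AVR(M)>0$, where $N$ does not split a line. Suppose that either
\begin{itemize}
\item[(i)] no asymptotic cone of $N$ splits a line, or
\item[(ii)] $M$ has nonnegative sectional curvature.
\end{itemize}
Then $M$ has isoperimetric regions of every sufficiently large volume.
\end{cor}

The restriction to large volumes cannot be removed, even in case (ii) \cite{AG}.

\subsection{A subadditivity inequality for the isoperimetric profile}

Throughout the paper we abbreviate
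\[
c_\alpha:=n(\alpha\omega_n)^{1/n},
\]
the isoperimetric constant of a cone with volume ratio $\alpha$. The next inequality is the main new step. It takes the place of the concavity of $I$ in the earlier proofs.

\begin{thm}\label{thm:subadd}
Let $M$ be complete and noncompact with $\ric\ge0$, and suppose that $\Theta(o,r_0)\le\beta\le1$ for some $o\in M$ and $r_0>0$. If $V\ge\omega_n(nr_0/\beta)^n$, then
\begin{equation}\label{eq:subadd}
I(V)\le I(V-\delta)+c_\beta\,\delta^{\frac{n-1}n}\qquad\text{for every }0<\delta\le V.
\end{equation}
\end{thm}

\subsection{Strategy of the proof}

Take a minimizing sequence of volume $V$. After symmetrizing in $\R^k$, it can lose volume only along $N$. Let $E$ be its local limit and $\delta=V-|E|$. A Sobolev inequality on the far part of $M$ shows that the lost volume carries away perimeter at least $c_{\theta_\infty}\delta^{(n-1)/n}$. By \eqref{eq:subadd}, the same volume can be put back at the lower cost $c_\beta\delta^{(n-1)/n}$. Hence $\delta=0$.

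To prove \eqref{eq:subadd} we use that adding a ball of radius $r$ to a set costs at most $n/r$ per unit of added volume. The radius that gives the desired cost is determined by $\beta\omega_nr^n=\delta$, so we need a ball of this radius which adds volume at most $\delta$. If $r\ge r_0$, the ball centered at $o$ will do. If $r<r_0$, a ball centered at an average point of $E$ will do, because $P(E)/|E|$ is small.

\subsection{Comparison with earlier work}

The proof in \cite{ABFP} combines the asymptotic mass decomposition of \cite{AFP}, the sharp isoperimetric inequality on $\mathsf{CD}(0,n)$ spaces \cite{BK}, and the concavity of $I$. The last of these is obtained from the regularity theory and second variation for a penalized problem. Later treatments, in \cite{APPS2} and in the surveys \cite[Section 4.3]{Poz} and \cite{Ant}, shorten the final deduction by using the concavity of $I^{n/(n-1)}$ from \cite{APPS1}. That result rests on mass decomposition and on mean curvature bounds for isoperimetric sets in $\mathsf{RCD}$ spaces. None of these results is used here. In particular we do not decompose the escaping volume, and we need no lower bound on $I$. On the other hand, we do not reprove the concavity of $I$, and we treat only smooth manifolds, whereas \cite{APPS2} covers nonsmooth spaces.

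The general scheme is Lions' concentration-compactness \cite{Lions}, brought to the isoperimetric problem in \cite{RR}, and the idea of comparing volume ratios at infinity is that of \cite{ABFP}. Our individual tools are also known. Proposition~\ref{prop:sobolev} is a local form of an inequality of Impera, Rimoldi and Veronelli \cite[Theorem 1.1]{IRV}. Its proof is the Alexandrov--Bakelman--Pucci argument of Cabr\'e \cite{Cab} and Brendle \cite{Bre} (see also \cite{WZ}), together with the observation of \cite{IRV} that one can cover a whole ball around the minimum point of the potential. Lemma~\ref{lem:ball} is a form of the deformation lemma of \cite[Theorem 1.1]{APP}; see also \cite{PR}. Lemma~\ref{lem:average} is a pseudo-Poincar\'e inequality in the sense of \cite{CSC}. The estimate on rays in Lemma~\ref{lem:rays} is familiar from \cite{Shen,Xia}. We prove all of them. Our contribution is Theorem~\ref{thm:subadd} and the resulting route to existence.

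\subsection{Plan of the paper}

Section~\ref{sec:prelim} recalls standard facts and treats minimizing sequences and the Sobolev inequality. Theorem~\ref{thm:subadd} is proved in Section~\ref{sec:subadd}, and the existence results in Section~\ref{sec:existence}.

\section{Definitions and auxiliary results}\label{sec:prelim}

From now on $M$ is complete and noncompact with $\ric\ge0$. By the Calabi--Yau theorem its volume is infinite.

\subsection{Preliminaries on comparison geometry and perimeter}

We use the following textbook facts (see, e.g., \cite{Pet}). Write the volume in polar coordinates around $x$ as $a_x(t,v)\de t\de v$, where $v$ is a unit vector and $a_x(t,v):=0$ beyond the cut time of $v$. By the Bishop--Gromov theorem,
\begin{equation}\label{eq:BG}
t\mapsto a_x(t,v)/t^{n-1}\quad\text{is nonincreasing and at most }1.
\end{equation}
Thus $\Theta(x,r)$ is continuous and nonincreasing in $r$, with values in $[\AVR(M),1]$. For $d:=\dist(x,\cdot)$, the Laplacian comparison $\Delta(d^2/2)\le n$ holds weakly:
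\begin{equation}\label{eq:lap}
-\int\langle d\,\nabla d,\nabla\varphi\rangle\le n\int\varphi
\qquad\text{for Lipschitz $\varphi\ge0$ with compact support.}
\end{equation}

If $M$ is noncollapsed, Gromov's precompactness theorem \cite[Chapter 27]{Vil} says that any sequence $(M,\dist,\vol,p_i)$ has a subsequence with a pmGH limit $(X,\dist_X,\meas,p)$. As the measures converge weakly, along this subsequence
\begin{equation}\label{eq:lscballs}
\meas(B_S(p))\le\liminf_i|B_S(p_i)|\qquad\text{for every }S>0.
\end{equation}
This is needed only to translate the hypothesis of Theorem~\ref{thm:main}.

The total variation on an open set is lower semicontinuous under $L^1_{\rm loc}$ convergence, and bounded sequences in $BV$ are precompact in $L^1_{\rm loc}$. If $E$ has finite volume and perimeter, there are $f_j\in C_c^\infty(M;[0,1])$ with
\begin{equation}\label{eq:approx}
f_j\to\chi_E\ \text{ in }L^1(M),\qquad\int|\nabla f_j|\to P(E);
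\end{equation}
see \cite[Section 1]{MPPP}. By the coarea formula, $E$ is then also a limit, in $L^1$ and in perimeter, of compact smooth domains.

\subsection{Minimizing sequences on products}

\begin{lemma}\label{lem:sym}
Let $M=\R^k\times N$ and $V>0$. There are sets $E_i$ and $E$ such that $|E_i|=V$, $P(E_i)\to I(V)$, and $\chi_{E_i}\to\chi_E$ in $L^1(\{\rho<T\})$ for every $T>0$.
\end{lemma}

\begin{proof}
For $k=0$ this is $BV$ compactness. Let $k\ge1$. For $F\subset M$ of finite volume and perimeter, let $m_F(y)$ be the measure of the slice $\{t\in\R^k:(t,y)\in F\}$, and let
\[
F^*:=\{(t,y):\omega_k|t|^k<m_F(y)\}
\]
be the Schwarz symmetrization of $F$. It is classical that $|F^*|=|F|$ and $P(F^*)\le P(F)$ \cite{Ros,MHH}. We recall the reason. Denote $s$-neighborhoods by a subscript $s$. Each slice of $(F^*)_s$ is a union of concentric balls, which are neighborhoods of slices of $F^*$. By the Euclidean Brunn--Minkowski inequality, none of these balls has larger measure than the corresponding slice of $F_s$. So for a compact smooth domain $F$ we have $|(F^*)_s|\le|F_s|$, and
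\[
P(F^*)\le\liminf_{s\to0}\frac{|(F^*)_s|-|F^*|}s\le\lim_{s\to0}\frac{|F_s|-|F|}s=P(F).
\]
The general case follows by approximation, since $|F^*\triangle G^*|\le|F\triangle G|$.

Integrating the functions in \eqref{eq:approx} over $\R^k$ shows that $m_F\in BV(N)$, with $L^1$ norm $|F|$ and total variation at most $P(F)$. Hence, if $F_i$ is any minimizing sequence, a subsequence of $m_{F_i}$ converges in $L^1_{\rm loc}(N)$ to some $m$. Take $E_i:=F_i^*$ and $E:=\{(t,y):\omega_k|t|^k<m(y)\}$. Then
\[
|(E_i\triangle E)\cap\{\rho<T\}|=\int_{B_T(y_0)}|m_{F_i}-m|\to0.\qedhere
\]
\end{proof}

\subsection{A local Sobolev inequality}

\begin{prop}[cf.\ \cite{IRV}]\label{prop:sobolev}
Let $U\subset M$ be open, let $R>0$, and suppose that $\Theta(x,R)\ge\alpha\ge0$ for all $x\in U$. Then every Lipschitz function $f\ge0$ with compact support in $U$ satisfies
\begin{equation}\label{eq:sobolev}
c_\alpha\|f\|_{L^{n/(n-1)}}\le\int|\nabla f|+\frac nR\int f.
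\end{equation}
\end{prop}

\begin{proof}
It suffices to show that every smooth open set $D\Subset U$ satisfies
\begin{equation}\label{eq:iso}
c_\alpha|D|^{\frac{n-1}n}\le P(D)+\frac nR|D|.
\end{equation}
Indeed, we may take $f$ smooth and integrate \eqref{eq:iso} over the sets $\{f>t\}$, using the coarea formula and Minkowski's inequality $\|f\|_{L^{n/(n-1)}}\le\int_0^\infty|\{f>t\}|^{(n-1)/n}\de t$. Since $s\mapsto s^{(n-1)/n}$ is subadditive, we may assume that $D$ is connected.

Let $u\in C^\infty(\overline D)$ solve the Neumann problem
\[
\Delta u=h:=P(D)/|D|\ \text{ in }D,\qquad\partial_\nu u=1\ \text{ on }\partial D,
\]
where $\nu$ is the outer normal. Let $x_0$ be a minimum point of $u$ on $\overline D$, and set $\Phi(x):=\exp_x(R\nabla u(x))$. We claim that every $p\in B_R(x_0)$ equals $\Phi(x)$ for some $x\in D$ with
\begin{equation}\label{eq:jac}
|\det\mathrm d\Phi_x|\le(1+Rh/n)^n.
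\end{equation}
Given this, the area formula yields $\alpha\omega_nR^n\le|B_R(x_0)|\le(1+Rh/n)^n|D|$, which rearranges to \eqref{eq:iso}.

Let $x$ minimize $u+\dist(\cdot,p)^2/(2R)$ on $\overline D$. Since $u(x)\ge u(x_0)$, we have $\dist(x,p)\le\dist(x_0,p)<R$. This excludes $x\in\partial D$: moving inward, $u$ would decrease at rate $1$, while the second term would increase at rate at most $\dist(x,p)/R<1$.

Let $\gamma:[0,R]\to M$ be a minimizing geodesic from $x$ to $p$. It minimizes $u(\sigma(0))+\frac12\int_0^R|\sigma'|^2$ among curves $\sigma$ from $D$ to $p$. The first variation gives $\gamma'(0)=\nabla u(x)$, so $\Phi(x)=p$. The second variation gives
\[
Q(Z,Z):=\nabla^2u(Z(0),Z(0))+\int_0^R\big(|Z'|^2-\langle\mathcal RZ,Z\rangle\big)\de t\ge0
\]
for all piecewise smooth fields $Z$ along $\gamma$ with $Z(R)=0$, where $\mathcal R:=\mathrm{Rm}(\cdot,\gamma')\gamma'$.

In a parallel orthonormal frame, let $J$ be the matrix solution of $J''+\mathcal RJ=0$ with $J(0)=\mathrm{Id}$ and $J'(0)=\nabla^2u(x)$, so that $\mathrm d\Phi_x=J(R)$. Suppose that $J(\tau)w=0$ with $0<\tau<R$. Let $Z:=Jw$ on $[0,\tau]$ and $Z:=0$ afterwards. Integration by parts gives $Q(Z,W)=\langle J'(\tau)w,W(\tau)\rangle$ for every admissible $W$. In particular $Q(Z,Z)=0$, and since $Q\ge0$ this forces $Q(Z,\cdot)=0$. Thus $J'(\tau)w=0$ too, and $w=0$.

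So $J$ is invertible on $[0,R)$. There $A:=J'J^{-1}$ is symmetric and $A'+A^2+\mathcal R=0$, whence $(\tr A)'\le-(\tr A)^2/n$. This says that $(\det J)^{1/n}$ is concave. At $t=0$ it has value $1$ and derivative $h/n$, and \eqref{eq:jac} follows.
\end{proof}

\section{Subadditivity properties of the isoperimetric profile}\label{sec:subadd}

\subsection{Adding a ball to a set}

In the next two lemmas $E\subset M$ has finite volume and perimeter, and $r>0$.

\begin{lemma}\label{lem:ball}
For every $x\in M$,
\[
P(E\cup B_r(x))\le P(E)+\frac nr\,|B_r(x)\setminus E|.
\]
\end{lemma}

\begin{proof}
Let $d:=\dist(x,\cdot)$ and $Y:=d\,\nabla d/r$. For $0<s<r$ put $\eta:=\min\{1,(r-d)_+/s\}$ and $A_s:=B_r(x)\setminus B_{r-s}(x)$. Almost everywhere on $B_r(x)$ we have
\[
|Y|\le1,\qquad|\nabla\eta|\le-\langle Y,\nabla\eta\rangle+\chi_{A_s}/r.
\]
For $f\in C_c^\infty(M;[0,1])$, we apply \eqref{eq:lap} to $\varphi:=(\eta-f)_+$ and get
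\begin{align*}
\int|\nabla\max\{f,\eta\}|-\int|\nabla f|
&=\int_{\{\eta>f\}}\big(|\nabla\eta|-|\nabla f|\big)\\
&\le-\int\langle Y,\nabla\varphi\rangle+\frac{|A_s|}r
\le\frac nr\int\varphi+\frac{|A_s|}r.
\end{align*}
Let $s\to0$, and let $f\to\chi_E$ as in \eqref{eq:approx}. Then $|A_s|\to0$, while $\max\{f,\eta\}\to\chi_{E\cup B_r(x)}$ and $\varphi\to\chi_{B_r(x)\setminus E}$ in $L^1$. We conclude by lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:average}
We have
\[
\int_E|B_r(x)\setminus E|\de x\le\frac12\,\omega_nr^{n+1}P(E).
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(M)$ and let $SM$ be the unit tangent bundle. The geodesic flow preserves the Liouville measure $\mathrm dv\de x$, so
\[
\int_{SM}|f(\exp_xtv)-f(x)|\de v\de x
\le\int_0^t\!\int_{SM}|\nabla f|(\exp_xsv)\de v\de x\de s
=n\omega_nt\int|\nabla f|.
\]
Multiply by $t^{n-1}$ and integrate over $(0,r)$. Since $a_x(t,v)\le t^{n-1}$, we obtain
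\[
\int_M\int_{B_r(x)}|f(z)-f(x)|\de z\de x\le\omega_nr^{n+1}\int|\nabla f|.
\]
Now let $f\to\chi_E$ as in \eqref{eq:approx}. The left side tends to $2\int_E|B_r(x)\setminus E|\de x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:subadd}}

The ball centered at $o$ with volume $V$ has radius at least $(V/\omega_n)^{1/n}\ge nr_0/\beta$. So Lemma~\ref{lem:ball} with $E=\emptyset$ gives
\begin{equation}\label{eq:rough}
I(V)\le\beta V/r_0.
\end{equation}
Let $|E|=V-\delta$. We must show that $I(V)\le P(E)+c_\beta\delta^{(n-1)/n}$, and we may assume $P(E)\le I(V)$. Define $r$ by $\beta\omega_nr^n=\delta$. We claim that
\begin{equation}\label{eq:goodball}
|B_r(x)\setminus E|\le\delta\qquad\text{for some }x\in M.
\end{equation}
If $r\ge r_0$, then $\Theta(o,r)\le\beta$, that is, $|B_r(o)|\le\delta$, and we take $x=o$. If $r<r_0$, then $\delta\le\omega_nr_0^n\le V/2$, so $|E|\ge V/2$. By Lemma~\ref{lem:average} and \eqref{eq:rough},
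\[
\frac1{|E|}\int_E|B_r(x)\setminus E|\de x\le\frac{\omega_nr^{n+1}P(E)}{V}\le\frac r{r_0}\,\beta\omega_nr^n<\delta,
\]
and \eqref{eq:goodball} holds at some $x\in E$.

The function $s\mapsto|B_s(x)\setminus E|$ is continuous and unbounded, so it takes the value $\delta$ at some $s\ge r$. The set $E\cup B_s(x)$ has volume $V$, and Lemma~\ref{lem:ball} yields
\[
I(V)\le P(E)+\frac{n\delta}s\le P(E)+\frac{n\delta}r=P(E)+c_\beta\,\delta^{\frac{n-1}n}.
\]
This proves the theorem.\qed

\section{Existence of isoperimetric regions}\label{sec:existence}

\subsection{Proof of Theorems \ref{thm:quant} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Take $E_i$ and $E$ from Lemma~\ref{lem:sym}, and let $\delta:=V-|E|\ge0$. By \eqref{eq:approx} there are $f_i\in C_c^\infty(M;[0,1])$ with $\|f_i-\chi_{E_i}\|_{L^1}\to0$ and $\int|\nabla f_i|\to I(V)$.

Fix $\alpha\in(\beta,\theta_\infty)$ and $R>0$. For all large $T$ we have $\Theta(\cdot,R)\ge\alpha$ on $U:=\{\rho>T/2\}$. Applying Proposition~\ref{prop:sobolev} to $f_i\cdot\min\{1,(\rho-T)_+/T\}$, we find
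\[
c_\alpha\Big(\int_{\{\rho\ge2T\}}f_i^{\frac n{n-1}}\Big)^{\frac{n-1}n}
\le\int_{\{\rho>T\}}|\nabla f_i|+\Big(\frac1T+\frac nR\Big)\int f_i.
\]
As $i\to\infty$, the integral on the left tends to $V-|E\cap\{\rho<2T\}|\ge\delta$. By lower semicontinuity, $P(E,\{\rho<T\})\le\liminf_i\int_{\{\rho<T\}}|\nabla f_i|$. Adding the two estimates gives
\[
P(E,\{\rho<T\})+c_\alpha\delta^{\frac{n-1}n}\le I(V)+\Big(\frac1T+\frac nR\Big)V.
\]
Letting first $T\to\infty$ and then $R\to\infty$, we arrive at
\begin{equation}\label{eq:lower}
P(E)+c_\alpha\delta^{\frac{n-1}n}\le I(V).
\end{equation}
If $\delta>0$, Theorem~\ref{thm:subadd} gives $I(V)\le P(E)+c_\beta\delta^{(n-1)/n}$, which contradicts \eqref{eq:lower} because $\beta<\alpha$. Hence $|E|=V$, and $E$ is an isoperimetric region by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $N$ is compact, the convergence in Lemma~\ref{lem:sym} takes place in $L^1(M)$, and the limit is an isoperimetric region for every $V$. So let $N$ be noncompact.

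Fix $R>0$ and choose points $p_i$ that realize $\liminf_{\rho(x)\to\infty}\Theta(x,R)$. By translation invariance we may take $p_i=(0,y_i)$. Pass to a subsequence with a pmGH limit $(X,\dist_X,\meas,p)$. For $S\ge R$, monotonicity and \eqref{eq:lscballs} give
\[
\lim_i\Theta(p_i,R)\ge\liminf_i\Theta(p_i,S)\ge\frac{\meas(B_S(p))}{\omega_nS^n}.
\]
As $S\to\infty$, the right side tends to $\AVR(X)\ge\AVR(M)+\varepsilon$. Therefore $\theta_\infty\ge\AVR(M)+\varepsilon$, and Theorem~\ref{thm:quant} applies with $\beta:=\AVR(M)+\varepsilon/2$ and $r_0$ large.
\end{proof}

\subsection{Proof of Corollary \ref{cor:cones}}

We show that, if $\theta_\infty$ does not exceed $\AVR(M)$, then $y_0$ is almost the midpoint of pairs of distant points of $N$.

\begin{lemma}\label{lem:rays}
Let $M=\R^k\times N$ with $N$ noncompact, and assume that $\theta:=\AVR(M)>0$ and $\theta_\infty\le\theta$. Then there are $y_i,z_i\in N$ such that
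\begin{equation}\label{eq:midpoint}
\rho_i:=\dist_N(y_0,y_i)\to\infty,\qquad
\frac{\dist_N(y_0,z_i)}{\rho_i}\to1,\qquad
\frac{\dist_N(y_i,z_i)}{\rho_i}\to2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma(x)$ be the union of the rays of $M$ starting at $x$. By \eqref{eq:BG}, the quantity $L^{-n}\int_0^La_x(t,v)\de t$ is nonincreasing in $L$. It tends to zero as $L\to\infty$ unless $v$ is the direction of a ray, and its integral over all $v$ tends to $\theta\omega_n$. By dominated convergence,
\begin{equation}\label{eq:rays}
|\Sigma(x)\cap B_r(x)|\ge\theta\omega_nr^n\qquad\text{for all }r>0.
\end{equation}

Since $\theta_\infty\le\theta$, there are radii $R_i$ and points $x_i=(0,y_i)$ with $\rho_i\ge\max\{i,R_i\}$ and $\Theta(x_i,R_i)\le\theta+1/i$. Then $\Theta(x_i,2\rho_i)\le\theta+1/i$ as well. Put $s_i:=\dist(o,\Sigma(x_i))\le\rho_i$. The ball $B_{s_i}(o)$ lies in $B_{2\rho_i}(x_i)\setminus\Sigma(x_i)$, so \eqref{eq:rays} gives $\theta s_i^n\le(2\rho_i)^n/i$. Thus $s_i/\rho_i\to0$, and by the triangle inequality there are unit speed rays $\sigma_i$ from $x_i$ with $\dist(o,\sigma_i(\rho_i))/\rho_i\to0$.

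Write $\sigma_i(2\rho_i)=(t_i,z_i)$. This point is at distance $2\rho_i$ from $x_i$, and its distance from $o$ is asymptotic to $\rho_i$. The $\R^k$-component of $\sigma_i$ is linear, so $|t_i|\le2\dist(o,\sigma_i(\rho_i))$. Hence $|t_i|/\rho_i\to0$, and \eqref{eq:midpoint} follows.
\end{proof}

\begin{proof}[Conclusion of the proof of Corollary \ref{cor:cones}]
The case of compact $N$ was settled by Lemma~\ref{lem:sym}. Otherwise, by Theorem~\ref{thm:quant} and Lemma~\ref{lem:rays}, it is enough to rule out \eqref{eq:midpoint}.

(i) The manifold $N$ has $\ric\ge0$ and Euclidean volume growth. By Cheeger and Colding \cite{CC}, a subsequence of $(N,\dist_N/\rho_i,y_0)$ converges to a metric cone with tip at the base point. The points $y_i$ and $z_i$ subconverge to two points at distance $1$ from the tip and $2$ from each other. The radial rays through these two points form a line. By the splitting theorem for limit spaces \cite{CC,Gig}, this asymptotic cone splits a line, contrary to the assumption.

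(ii) Let $\gamma_i$ and $\eta_i$ be unit speed minimizing geodesics in $N$ from $y_0$ to $y_i$ and to $z_i$. By \eqref{eq:midpoint}, the Euclidean comparison angle at $y_0$ of the triple $(y_i,y_0,z_i)$ tends to $\pi$. By Toponogov's theorem, the comparison angle of $(\gamma_i(t),y_0,\eta_i(t))$ is at least as large. So $\dist_N(\gamma_i(t),\eta_i(t))\to2t$ for each $t>0$, and the geodesics subconverge to the two halves of a line. Then $N$ splits a line by the Cheeger--Gromoll theorem, a contradiction.
\end{proof}

\subsection{Existence for all volumes}

The explicit threshold also covers the extremal case $\theta_\infty=1$; compare \cite[Section 4.3]{ABFP}.

\begin{cor}
Let $M=\R^k\times N$ be complete and not flat, with $\ric\ge0$, $N$ noncompact and $\theta_\infty=1$. Then $M$ has isoperimetric regions of every volume.
\end{cor}

\begin{proof}
Choose $o$ to be a point where the curvature tensor does not vanish. By the equality case of the Bishop--Gromov theorem, $\Theta(o,r_0)<1$ for every $r_0>0$. Theorem~\ref{thm:quant} with $\beta:=\max\{\Theta(o,r_0),1/2\}$ gives existence for $V\ge\omega_n(2nr_0)^n$, and $r_0$ is arbitrary.
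\end{proof}

\end{document}
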